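\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{The Number of Finite Near-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the number of near-rings of order $n$, up to
isomorphism. We estimate $\log f(n)$ for every $n$ in terms of two
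explicit arithmetic functions. This determines $\log f(n)$
asymptotically for almost all $n$, and gives its maximal order. When
$n=p^k$ with $k \geq 2$, we obtain an asymptotic formula for $f(n)$
itself, uniform in $p$ and $k$, and show that almost all near-rings of
order $n$ satisfy $xyz=0$. We also find the rate of growth of the
number of near-rings on a cyclic group of arbitrary order.
\end{abstract}

\maketitle

\section{Introduction}

The problem of counting the algebraic systems of a given finite order
has a long history. H\"older \cite{Ho} found the number of groups of
squarefree order. Higman \cite{Hi} and Sims \cite{Si} showed that there
are $p^{(2/27+o(1))k^3}$ groups of order $p^k$, and Pyber \cite{Py}
extended the upper bound to arbitrary orders. Very recently it has
been proved that almost all finite groups are $2$-groups of class two
\cite{SX}; see also \cite{LQ}. There are $p^{(4/27+o(1))k^3}$ rings of
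order $p^k$, by the work of Kruse and Price \cite{KP} and of Blackburn
and McLean \cite{BM}. For semigroups, Kleitman, Rothschild and Spencer
\cite{KRS} singled out as typical those in which all products of three
elements coincide.

A near-ring is defined like a ring, except that addition need not be
commutative and only one distributive law is imposed \cite{Pi}. The
enumeration of finite near-rings was begun by Clay, first for cyclic
additive groups \cite{C64} and then for groups of small order
\cite{C68}. Jacobson \cite{Ja} settled the case of prime order, and a
construction of Malone \cite{Ma} gives $2^{n-1}$ multiplications on any
group of order $n$. Later work has produced tables, such as the
libraries in \cite{Son}, and lower bounds for cyclic groups \cite{RG}.
As far as we know, however, the counterparts for near-rings of the
theorems of Higman, Sims and Pyber have remained open, as has the rate
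of growth in Clay's original case of cyclic groups.

In this paper, we prove such results. We estimate the logarithm of the
number $f(n)$ of near-rings of any order $n$, with an error which is of
lower order for almost all $n$. For proper prime powers we determine
$f(n)$ up to a factor $1+o(1)$, and we describe the typical near-ring.
We also treat all cyclic groups. The main step is to show that, after
a small amount of information has been recorded, choosing a near-ring
amounts to lifting a family of endomorphisms from a quotient of the
additive group. The lifts can then be counted one prime at a time.
Counts by local factors, governed by the order of the action at each
prime, are familiar for groups \cite{Ho} and skew braces \cite{AB} of
squarefree order.

The answers are quite different from those for groups and rings. The
number of near-rings of order $2^k$ is $2^{(1/4+o(1))k^2 2^k}$, whereas
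the obvious upper bound has $1$ in place of $1/4$. For a typical $n$,
on the other hand, the main term comes from the primes dividing $n$
exactly once, and almost all near-rings of order $n$ have nonabelian
additive group.

\section{Statement of Main Results}

A near-ring is a set $G$ with two operations such that $(G,+)$ is a
group, multiplication is associative, and $a(b+c)=ab+ac$ for all $a$,
$b$, $c \in G$. We write $\nu(G)$ for the number of multiplications
making a given finite group $G$ into a near-ring. Logarithms are
natural, $v_p$ is the $p$-adic valuation, and all implied constants are
absolute. The letter $c$ in an estimate denotes a positive absolute
constant, not always the same one.

Write $n=su$, where $u$ is the product of the primes dividing $n$
exactly once, and let $\mu=\max_p v_p(n)$. For $d \mid u$, we split the
primes dividing $u/d$ into two sets:
$$ \PP_0(d) = \{ p \mid u/d : \gcd(p-1,s)>1 \}, $$
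$$ \PP_1(d) = \{ p \mid u/d : \gcd(p-1,s)=1 \}. $$
We then define
$$ B(n,d) = \sum_{p \in \PP_0(d)} \log p \; + \sum_{p \in \PP_1(d)}
   \left( 1 - \frac{1}{\gcd(p-1,d)} \right) \log p, $$
and set
$$ A(n) = \sum_{p \mid n} \left\lfloor \frac{v_p(n)^2}{4} \right\rfloor
   \log p, \qquad B(n) = \max_{d \mid u} B(n,d), $$
$$ \Delta(n) = \log s + \min(\mu, \log\log n) \log\log n. $$

\begin{theorem} \label{thm-all}
For all $n \geq 16$, we have
$$ \log f(n) = n \big( A(n) + B(n) + O(\Delta(n)) \big). $$
\end{theorem}

\begin{corollary} \label{cor-main} \
\begin{itemize}
\item[(i)] We have
$$ \limsup_{n \to \infty} \frac{\log f(n)}{n \log^2 n}
   = \frac{1}{4 \log 2}. $$
\item[(ii)] As $n \to \infty$ through a suitable set of density $1$, we
have $\log f(n) \sim nB(n)$, and the proportion of near-rings of order
$n$ with abelian additive group tends to $0$.
\end{itemize}
\end{corollary}

For prime powers we can be much more precise. Given $k \geq 2$, put
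$r=\lceil k/2 \rceil$ and $t=\lfloor k/2 \rfloor$, and let
\begin{equation} \label{def-C}
 C(p,k) = \frac{1}{|\GL_r(p)| \, |\GL_t(p)|} \sum_{\rho}
   \frac{|H^2_\rho(\F_p^r,\F_p^t)|}{|Z^1_\rho(\F_p^r,\F_p^t)|}.
\end{equation}
Here $\rho$ runs through the homomorphisms $\F_p^r \to \GL_t(p)$, and
the cohomology group and the group of $1$-cocycles are formed with
respect to the action $\rho$.

\begin{theorem} \label{thm-pp}
Let $n=p^k$ with $p$ prime and $k \geq 2$. Then
$$ f(n) = C(p,k) \, p^{rt(n-p^t)} \big( 1 + O(e^{-c\sqrt{n}}) \big). $$
All but a proportion $O(e^{-c \sqrt{n}})$ of the isomorphism classes of
near-rings of order $n$ satisfy the identity $xyz=0$.
\end{theorem}

Our last result concerns the cyclic group $\Z_n$.

\begin{theorem} \label{thm-cyc}
Let $n \geq 2$, and let $m^2$ be the largest square dividing $n$. Then
$$ \log \nu(\Z_n) = n \log \max(2,m) + O(\sqrt{n} \log n). $$
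The same estimate holds for the number of isomorphism classes of
near-rings with additive group $\Z_n$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-all} is an asymptotic formula only when
$\Delta(n)=o(A(n)+B(n))$. This excludes, for instance, the orders
$p^2q^2$. The proofs of Theorems \ref{thm-all} and \ref{thm-pp} depend
on the classification of finite simple groups, through Lemmas
\ref{cocycles} and \ref{lifts}. The proof of Theorem \ref{thm-cyc} is
elementary.
\end{remark}

\section{Near-Rings, Endomorphisms and Cocycles}

In this section we express the problem in terms of endomorphisms, and
establish the group-theoretic estimates we shall need. From now on, we
may and do assume that $n$ is sufficiently large.

Let $G$ be a group of order $n$. Putting $\lambda_a(b)=ab$, we identify
the near-ring multiplications on $G$, as in \cite{C68}, with the maps
$\lambda : G \to \End(G)$ such that
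$\lambda_{\lambda_a(b)} = \lambda_a \lambda_b$ for all $a$, $b$. We
call such a map simply a {\em multiplication}. Its image $S$ is a
semigroup with at most $n$ elements, and
\begin{equation} \label{equiv}
 \lambda_{\tau(b)} = \tau \lambda_b \quad \mbox{for all } \tau \in S,
 \ b \in G.
\end{equation}

For finite groups $H$ and $K$, let
$$ h(H,K) = \prod_p p^{\,v_p(|H|) \, v_p(|K|)}. $$
If $K$ is normal in $G$, then
\begin{equation} \label{h-A}
   h(G/K,K) \leq e^{A(n)}, \qquad h(G,K) \leq |K|^\mu.
\end{equation}
Recall that the homomorphisms $H \to G$ inducing a given homomorphism
$H \to G/K$, if there are any, are in bijection with the set $Z^1(H,K)$
of $1$-cocycles for the conjugation action given by one of them.

\begin{lemma} \label{cocycles}
Let a finite group $H$ act on a finite group $K$. Then
$|Z^1(H,K)| \leq |K|^2 h(H,K)$. If $H$ is soluble then
$|Z^1(H,K)| \leq |K| \, h(H,K)$.
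\end{lemma}
\begin{proof}
The cocycles correspond to the complements to $K$ in
$\Gamma=K \rtimes H$. For $H$ soluble, we show by induction on $|H|$
that these fall into at most $h(H,K)$ classes under conjugation by $K$.
This is clear if $H$ is trivial. Otherwise, let $H_1$ be a normal
subgroup of prime index $p$ in $H$. A complement $C$ meets
$K \rtimes H_1$ in a complement $C_1$ for that group, and we may take
$C_1$ to be one of at most $h(H_1,K)$ fixed representatives. Then $C$
lies in $D=N_\Gamma(C_1)$. The group $D/C_1$ has a normal subgroup
$W \cong D \cap K$ of index $p$, to which $C/C_1$ is a complement.
Conjugating by $W$, we can move $C/C_1$ into a fixed Sylow $p$-subgroup
$\Sigma$ of $D/C_1$. It is then generated by its unique element in a
fixed nontrivial coset of $\Sigma \cap W$ in $\Sigma$. This leaves at
most $p^{v_p(|K|)}$ possibilities, and completes the induction.

By a theorem of Aschbacher and Guralnick \cite{AG}, every finite group
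is generated by two conjugate soluble subgroups. Hence an arbitrary $H$
is generated by a soluble subgroup $H_0$ and one element $x$. A cocycle
is determined by its restriction to $H_0$ and its value at $x$, and the
first assertion follows.
\end{proof}

In particular, at most $|K|^{\mu+2}$ endomorphisms of $G$ are congruent
to a given one modulo a normal subgroup $K$. Writing $E=|\End(G)|$, we
therefore have
$$ E \leq n^{\mu+2} = \exp(O(\log^2 n)). $$
There are $\exp(O(\log^3 n))$ groups of order $n$ by \cite{Py}, and the
isomorphism classes of near-rings on $G$ are the $\Aut(G)$-orbits of
multiplications. Thus
\begin{equation} \label{f-nu}
   \log f(n) = \max_{|G|=n} \log \nu(G) + O(\log^3 n).
\end{equation}

Let $K$ be a normal subgroup of $G$, let $Q=G/K$, and let
$\pi : G \to Q$ be the projection. A {\em lift} of $\theta \in \End(Q)$
is a homomorphism $\phi : Q \to G$ with $\pi\phi=\theta$. We shall
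identify $\phi$ with the endomorphism $\phi\pi$ of $G$. When $G$ is
insoluble, we need to remove most of the second factor $|K|$ from Lemma
\ref{cocycles}.

\begin{lemma} \label{lifts}
Each endomorphism of $Q$ has at most $u s^{c} e^{A(n)}$ lifts.
\end{lemma}
\begin{proof}
We lift in stages along a chief series of $G$ passing through $K$. For
a chief factor $N$ below $K$, put $s_N=\gcd(|N|,s)$. By (\ref{h-A}), it
is enough to prove that
\begin{equation} \label{chief}
   |Z^1(Q,N)| \leq |N| \, s_N^{c} \, h(Q,N)
\end{equation}
for every action of $Q$ on $N$. If $|N|$ is a prime dividing $u$, then
it is coprime to $|Q|$, so every cocycle is a coboundary and
(\ref{chief}) holds. By Lemma \ref{cocycles}, it also holds whenever
$|N| \leq s_N^c$. This covers the remaining abelian factors, and all
factors which are not simple.

Let $N$ be nonabelian and simple, so $s_N \geq 4$. By enlarging $c$, we
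may disregard any finite set of groups. If $N=\Alt(m)$ then
$|N|/s_N \leq \prod_{p \leq m} p \leq 4^m$, so $|N| \leq s_N^c$. If $N$
is of Lie type in characteristic $p$, the order formulae show that
$|N|$ is at most a fixed power of its $p$-part. Hence $|N| \leq s_N^c$
unless $p \mid u$. In that case $N \cong \PSL_2(p)$ and $p \nmid |Q|$.

In this last case, twisting the action by a cocycle $\zeta$ gives a
homomorphism $\rho_\zeta : Q \to \Aut(N)=\PGL_2(p)$, which determines
$\zeta$ since $N$ has trivial centre. By Dickson's classification
\cite[Chapter XII]{Di}, a subgroup of $\PGL_2(p)$ of order prime to $p$
is soluble or isomorphic to $\Alt(5)$, and the subgroups of the latter
kind form at most two conjugacy classes in $\PSL_2(p)$. So there are at
most $|N|/30$ of them. If $Q$ has $j$ normal subgroups with quotient
$\Alt(5)$, then $Q$ maps onto $\Alt(5)^j$, and $2j \leq v_2(|Q|)$. The
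number of $\zeta$ with $\rho_\zeta(Q)$ insoluble is therefore at most
$120j|N|/30 \leq |N| \, h(Q,N)$.

If some $\rho_\zeta(Q)$ is soluble, we may assume after twisting that
the original action has soluble image. Let $Q^\infty$ be the last term
of the derived series of $Q$. Every $\zeta$ with $\rho_\zeta(Q)$
soluble is then trivial on $Q^\infty$, and so comes from a cocycle of
$Q/Q^\infty$. By Lemma \ref{cocycles} there are at most
$|N| \, h(Q,N)$ of these. This proves (\ref{chief}).
\end{proof}

\section{Reduction to a Lifting Problem}

Set $M=(\log n)^{5\mu+10}$. The upper bounds in Theorems \ref{thm-all}
and \ref{thm-pp} both rest on the following result.

\begin{proposition} \label{frame}
Let $G$ be a group of order $n$. With at most $M^n$ exceptions, we can
attach to each multiplication $\lambda$ on $G$ a normal subgroup $K$, a
map $\theta : Q \to \End(Q)$ where $Q=G/K$, and a subset
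$X \subseteq G$, so that the following hold.
\begin{itemize}
\item[(i)] We have $\pi\lambda_b = \theta_{\pi(b)} \pi$ for all
$b \in G$. If $b \notin X$ then $\lambda_b(K)=0$, so $\lambda_b$ is a
lift of $\theta_{\pi(b)}$.
\item[(ii)] If $X \neq \emptyset$ and $\theta$ is identically zero,
then $|Q|<\log n$.
\item[(iii)] At most $\exp(O(n/\log n))$ pairs $(K,\theta)$ occur.
\item[(iv)] For each $X$, at most $\exp(O(\log^3 n)) M^{|X|}$
restrictions $\lambda|_X$ occur.
\end{itemize}
\end{proposition}
\begin{proof}
Call $\tau \in \End(G)$ {\em small} if $|\ker \tau| < \log n$,
{\em large} if $|\ker \tau| \geq \log^4 n$, and {\em medium} otherwise.
By (\ref{equiv}), if we know some $\tau \in S$ and the restriction of
$\lambda$ to $\tau(G)$, then we know every $\lambda_b$ modulo
$\ker \tau$. Hence the number of multiplications for which $S$ contains
a medium element is at most
$$ E^{1+n/\log n} (\log n)^{4(\mu+2)n} \leq M^n. $$
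These are the exceptions. For any other $\lambda$, let $X$ be the set
of $b$ for which $\lambda_b$ is small, and let $K$ be the intersection
of the kernels of the large elements of $S$ (with $K=G$ if there are
none).

If $\sigma$, $\tau \in S$ and $\tau$ is large, then $\tau\sigma$ is
large. Thus $\sigma(K) \subseteq K$, and each $\lambda_b$ induces an
endomorphism of $Q$. We can write $K=\bigcap_{i=1}^j \ker \tau_i$ with
$\tau_i \in S$ large and $j \leq \log_2 n$. The equations
$\tau_i \lambda_b = \lambda_{\tau_i(b)}$ show that the induced
endomorphism depends only on $\pi(b)$, which defines $\theta$ and gives
(i). They also show that $K$ and $\theta$ are determined by the
$\tau_i$ and the restrictions of $\lambda$ to the $\tau_i(G)$. For each
$j$, the number of choices for these data is at most
$$ E^{j(1+n/\log^4 n)} = \exp(O(n/\log n)), $$
so (iii) holds. In the situation of (ii), $K$ contains the image of a
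small endomorphism, which has index less than $\log n$.

For (iv) we may suppose that $X \neq \emptyset$. A product of two small
elements has kernel of order less than $\log^2 n$. As $S$ has no medium
elements, its small elements form a semigroup $S_0$. Choose
$\epsilon \in S_0$ with image of least order. Replacing $\epsilon$ by a
power, we may assume it is idempotent. Then $G=N \rtimes H$, where
$N=\ker \epsilon$ and $H=\epsilon(G)$. By minimality, every
$\tau \in \epsilon S_0$ has image $H$. Applying this to $\tau\epsilon$,
we see that $\tau(H)=H$. Thus
$$ U = \{ \tau|_H : \tau \in \epsilon S_0 \} $$
is a subgroup of $\Aut(H)$ of order at most $n$. It has at most
$\log_2 n$ generators, so there are $\exp(O(\log^3 n))$ choices for
$\epsilon$ and $U$. We fix these.

If $b \in X \cap H$ then $\lambda_b=\epsilon\lambda_b \in \epsilon S_0$,
and (\ref{equiv}) gives $\lambda_{\gamma(b)}=\gamma\lambda_b$ for
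$\gamma \in U$. Since $\lambda_b$ has image $H$, it follows that $U$
acts freely on $X \cap H$, and that $\lambda$ is determined on an orbit
by one of its values. That value $\tau$ is in turn determined by
$\tau|_H \in U$ and $\tau|_N$. Now $\tau(N)$ is normal in $H$, so it
lies in the largest normal subgroup $R$ of $H$ whose order involves
only primes dividing $|N|$. We have $|R| \leq |N|^\mu$, and Lemma
\ref{cocycles} gives $|\Hom(N,R)| \leq |N|^{3\mu}$. The number of
possibilities for $\lambda$ on $X \cap H$ is therefore at most
$$ \big( |U| \, |N|^{3\mu} \big)^{|X \cap H|/|U|}
   \leq \big( 2|N|^{3\mu} \big)^{|X|}. $$
Finally, for any $b \in X$ we have $\epsilon(b) \in X \cap H$ and
$\epsilon\lambda_b=\lambda_{\epsilon(b)}$. This leaves at most
$|N|^{\mu+2}$ choices for $\lambda_b$. As $2|N|^{4\mu+2} \leq M$, we
obtain (iv).
\end{proof}

From (i) and (\ref{equiv}), each of the lifts $\phi=\lambda_b$ with
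$b \notin X$ satisfies
\begin{equation} \label{key}
   \lambda_{\phi(q)} = \phi \, \theta_q \quad \mbox{for all } q \in Q.
\end{equation}
In the next two sections we write $\kappa=|K|$, and regard elements of
$Q$ as subsets of $G$ when convenient.

\section{Counting Near-Rings of Arbitrary Order}

We abbreviate $A(n)$ and $\Delta(n)$ to $A$ and $\Delta$, and begin
with the lower bound.

\begin{proposition} \label{lower}
For each $d \mid u$ there is a group $G$ of order $n$ with
$$ \log \nu(G) \geq n \big( A + B(n,d) - O(\log s + \log\log n) \big). $$
\end{proposition}
\begin{proof}
Let $T=\prod_{\ell \mid s} \Z_\ell^{v_\ell(n)}$, where $\ell$ denotes a
prime, and let $T_1$ be a subgroup of order
$\prod_{\ell \mid s} \ell^{\lfloor v_\ell(n)/2 \rfloor}$. There are
$e^A$ endomorphisms $\alpha$ of $T$ with
$\alpha(T) \subseteq T_1 \subseteq \ker \alpha$. For each $\ell \mid s$,
fix a homomorphism $\xi_\ell : T \to \Z_\ell$ which is nonzero on
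$T_1$. Let $\mathcal{A}$ consist of those $\alpha$ with
$\xi_\ell \alpha \neq 0$ for all $\ell$. Each of these conditions
excludes a proper subgroup of the choices at $\ell$, so
$|\mathcal{A}| \geq e^A/s$.

For each prime $p \mid u/d$, choose a character
$\chi_p : \Z_d \times T \to \F_p^\times$ as follows. If
$p \in \PP_0(d)$, take a prime $\ell \mid \gcd(p-1,s)$ and let $\chi_p$
be a nontrivial character factoring through $\xi_\ell$. If
$p \in \PP_1(d)$, let $\chi_p$ be a character of order $\gcd(p-1,d)$
factoring through $\Z_d$. These characters give an action on
$V=\prod_{p \mid u/d} \F_p$, and we set
$$ G = V \rtimes (\Z_d \times T). $$
For $v \in V$, conjugation by $v$ gives an embedding
$\sigma_v : \Z_d \times T \to G$, where $\sigma_v(g)$ has
$\F_p$-coordinate $(1-\chi_p(g))v_p$. For $j \in \Z_d$ and
$\alpha \in \mathcal{A} \cup \{0\}$, define an endomorphism of $G$ by
$$ \phi_{j,\alpha,v}(w,i,x) = \sigma_v(ji, \alpha(x)). $$
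Then
\begin{equation} \label{compose}
  \phi_{j,\alpha,v} \, \phi_{j',\alpha',v'} = \phi_{jj',0,v}.
\end{equation}

Fix $R \subseteq V$ with $|R|=\lceil |V|/\log n \rceil$, and let
$Y=\bigcup_{v \in R} \sigma_v(\Z_d \times T_1)$. For
$y=\sigma_v(j,x) \in Y$, put $\lambda_y=\phi_{j,0,v}$. This is well
defined, since $\phi_{j,0,v}$ involves $v_p$ only when $p \in \PP_1(d)$
and $\chi_p(j) \neq 1$, and these $v_p$ can be recovered from $y$. For
each $b=(w,j,x) \notin Y$, put $\lambda_b=\phi_{j,\alpha,v}$, where
$\alpha \in \mathcal{A}$ and $v \in R$ are chosen freely for that $b$.
If $\lambda_a=\phi_{j,\alpha,v}$ and $b$ has $\Z_d$-coordinate $j'$,
then $\lambda_a(b) \in \sigma_v(\{jj'\} \times T_1)$. Hence
$\lambda_{\lambda_a(b)}=\phi_{jj',0,v}$, and (\ref{compose}) shows that
$\lambda$ is a multiplication.

Let $F_j$ be the product of the primes in $\PP_0(d)$ and the primes
$p \in \PP_1(d)$ with $\chi_p(j) \neq 1$. The average of $\log F_j$
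over $j \in \Z_d$ is $B(n,d)$. For $\alpha \in \mathcal{A}$, the map
$\phi_{j,\alpha,v}$ determines $\alpha$, and determines $v_p$ for all
$p \mid F_j$. So each $b=(w,j,x) \notin Y$ admits at least
$$ |\mathcal{A}| \, F_j \, |R|/|V| \geq e^A F_j/(s \log n) $$
values of $\lambda_b$. Among the elements with a given $j$, the
proportion lying in $Y$ is at most $\eta=s^{-1/2}|R|/|V| \leq 1$. Thus
$$ \log \nu(G) \geq (1-\eta) n \big(A+B(n,d)\big) - n \log(s \log n). $$
Since $A=O(\log^2 s)$, $B(n,d) \leq \log |V|$ and
$|R|/|V| \leq 1/\log n+1/|V|$, we have $\eta(A+B(n,d))=O(1)$, as
required.
\end{proof}

For the upper bound, we first observe that
\begin{equation} \label{M-bound}
   \log M \leq A + O(\Delta).
\end{equation}
This is clear if $\mu \leq \log\log n$. Otherwise it follows from
$A \geq \frac{1}{4}(\mu^2-1)\log 2$, which gives
$\log M \leq A+O((\log\log n)^2)$.

\begin{proposition} \label{upper}
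Let $G$ be a soluble group of order $n$ with derived subgroup $G'$, and
let $d=\gcd(u,|G/G'|)$. Then
$$ \log \nu(G) \leq n \big( A + B(n,d) + O(\Delta) \big). $$
\end{proposition}
\begin{proof}
For each prime $p \mid u$, a chief series of $G$ has exactly one factor
of order $p$. The group $G$ acts on it by a character
$\chi_p : G \to \F_p^\times$, which is independent of the series. If
$p \mid d$ then $G$ has a quotient of order $p$, so $\chi_p=1$. If
$p \in \PP_1(d)$, the order of $\chi_p$ divides $|G/G'|$ and is prime
to $s$, so it divides $\gcd(p-1,d)$. In this case $\chi_p$ factors
through $G/(G'+dG)$, which is cyclic of order $d$. Any
$\phi \in \End(G)$ acts on this quotient as multiplication by an
integer $i$, and $\chi_p\phi=\chi_p^i$. As $d$ is squarefree, we deduce
that, for $p \in \PP_1(d)$ and $b \in G$,
\begin{equation} \label{chars}
 \chi_p(b)=1 \Rightarrow \chi_p(\phi(b))=1, \qquad
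 \chi_p \phi^2=1 \Rightarrow \chi_p\phi=1.
\end{equation}

Fix $K$, $\theta$, $X$ as in Proposition \ref{frame}, and fix $q \in Q$.
Let $F_q$ be the product of the primes in $\PP_0(d)$ and those
$p \in \PP_1(d)$ such that $\chi_p(b) \neq 1$ for all $b \in q$. We
claim that the number of possibilities for $\lambda$ on $q \setminus X$
is at most
\begin{equation} \label{coset}
   e^{O(\kappa)} \big( s^2 e^A F_q \log^2 n \big)^{|q \setminus X|}.
\end{equation}

Let $K=K_0>K_1> \cdots >0$ be part of a chief series of $G$, and let
$Y$ be the set of values $\phi(q)$ as $\phi$ runs through the lifts of
$\theta_q$. For $y \in Y$, let $w(y)$ be the product of the primes
$p \in \PP_0(d)$ with $p \mid \kappa$ and $\chi_p(y)=1$. We first show
that
\begin{equation} \label{weights}
   |Y| \leq \sum_{y \in Y} w(y) \leq sF_q.
\end{equation}
We choose $y$ modulo $K_1$, $K_2, \ldots$ in turn. The factors
$K_i/K_{i+1}$ of order dividing $s$ together allow at most $s$ choices.
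At a factor of order $p \mid u$, the value $\chi_p(y)$ is already
known, since $\chi_p$ is trivial on $K_i$. There are at most $p$
choices if $\chi_p(y) \neq 1$. There is only one if $\chi_p(y)=1$,
because $\Hom(\langle q \rangle, K_i/K_{i+1})=0$. Including the weight
$w(y)$, a prime $p \in \PP_0(d)$ thus contributes at most $p$ in either
case. Any other $p \mid u$ contributes at most $p$ if $p \mid F_q$, and
otherwise contributes $1$, by (\ref{chars}) or because $\chi_p=1$. This
proves (\ref{weights}).

Suppose that $|Y|>\kappa/\log^2 n$. By Lemma \ref{cocycles} and
(\ref{weights}), the number of lifts of $\theta_q$ is at most
$\kappa e^A \leq s e^A F_q \log^2 n$, and (\ref{coset}) follows.

Now suppose that $|Y| \leq \kappa/\log^2 n$. We specify $\lambda$ on
$Y$, in at most $E^{|Y|}=e^{O(\kappa)}$ ways. By (\ref{key}), if
$\phi=\lambda_b$ with $b \in q \setminus X$, then $y=\phi(q)$ determines
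the restriction of $\phi$ to
$$ J = \langle q, \, \theta_q(Q) \rangle. $$
We count the lifts $\phi$ with this restriction, again one chief factor
at a time. By Lemma \ref{cocycles} and (\ref{h-A}), the factors of
order dividing $s$ allow at most $se^A$ choices in all. At a factor of
order $p \mid u$, we have $p \nmid |Q|$, so two choices differ by a
coboundary $x \mapsto (\chi_p\phi(x)-1)v$ which vanishes on $J$. Hence
there are at most $p$ choices, and there is only one unless
$\chi_p\phi$ is trivial on $J$ but not on $Q$. The latter situation
requires $\chi_p(y)=1$. It cannot arise for $p \mid d$, nor, by
(\ref{chars}), for $p \in \PP_1(d)$. So there are at most $se^A w(y)$
lifts for each $y$. By (\ref{weights}), this leaves at most
$s^2e^AF_q$ choices for each $\lambda_b$, and the claim is proved.

Summing over $K$, $\theta$ and $X$, we obtain from Proposition
\ref{frame} that
$$ \nu(G) \leq M^n + e^{O(n)} \prod_{q \in Q}
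   \big( M + s^2 e^A F_q \log^2 n \big)^\kappa. $$
For $p \in \PP_1(d)$, the proportion of $b \in G$ with
$\chi_p(b) \neq 1$ is at most $1-1/\gcd(p-1,d)$. Therefore
$\kappa \sum_q \log F_q \leq nB(n,d)$, and the result follows from
(\ref{M-bound}).
\end{proof}

If $G$ is insoluble then $4 \mid n$, by the Feit--Thompson theorem
\cite{FT} and the fact that a group of twice odd order has a subgroup
of index $2$. Thus $s$ is even, every prime dividing $u$ lies in
$\PP_0(1)$, and $B(n)=\log u$. Proposition \ref{frame} and Lemma
\ref{lifts} give
$$ \nu(G) \leq M^n + e^{O(n)} \big( M + us^c e^A \big)^n. $$
By (\ref{M-bound}), we again have
$\log \nu(G) \leq n(A+B(n)+O(\Delta))$. Together with (\ref{f-nu}) and
Propositions \ref{lower} and \ref{upper}, this proves Theorem
\ref{thm-all}.

\begin{proof}[Proof of Corollary \ref{cor-main}]
(i) We have $A(n) \leq \frac{1}{4}\mu \log n \leq \log^2 n/(4\log 2)$,
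and this is asymptotically an equality for $n=2^k$. Both $B(n)$ and
$\Delta(n)$ are $O(\log n)$.

(ii) The sum of the reciprocals of the powerful numbers converges, so
$s \leq \log\log n$ for almost all $n$. For these $n$ we have
$A(n)+\Delta(n)=O((\log\log n)^2)$. Fix a prime $\ell$. The sum of
$1/p$ over the primes $p \equiv 1 \pmod{\ell}$ with
$(\log\log x)^3<\log p \leq \frac{1}{2}\log x$ tends to infinity with
$x$. By the Tur\'an--Kubilius inequality, almost all $n \leq x$ have
such a prime factor, and it divides $u$ when $s \leq \log\log n$. If
moreover $\ell \mid n$, then
$$ B(n) \geq \tfrac{1}{2}(\log\log n)^3, $$
as we see by taking $d=1$ if $\ell \mid s$ and $d=\ell$ if
$\ell \mid u$. The density of the integers with no prime factor below
$z$ tends to $0$ as $z \to \infty$, so this inequality holds for almost
all $n$. Theorem \ref{thm-all} now gives the first assertion. The
second follows from Proposition \ref{upper}, since $d=u$ for abelian
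$G$, and $B(n,u)=0$.
\end{proof}

\section{Counting Near-Rings of Prime-Power Order}

Let $n=p^k$ with $k \geq 2$, and let $G$ have order $n$. We put
$$ P=p^{rt}, \qquad \NN=P^{n-p^t}. $$
Since $\log P \geq \frac{2}{9}k \log n$, we have $P \to \infty$ and
$M/P \to 0$ as $n \to \infty$. Call a set of multiplications
{\em negligible} if it has $O(\NN e^{-c\sqrt{n}})$ elements. A union of
$\exp(O(\log^3 n))$ negligible sets is negligible. As
$P^n/\NN=\exp(O(\sqrt{n}\log^2 n))$, so is any set of size
$O(P^ne^{-cn})$.

\begin{lemma} \label{theta}
Fix $K$, $\theta$, $X$ and $\lambda|_X$ as in Proposition \ref{frame}.
The number of multiplications with these data is at most
$$ 16^{|X|} P^{n-|X|} (3/4)^{n/3}, $$
unless $X=\emptyset$, $\theta$ is identically zero, and $Q$ is
elementary abelian of order $p^r$ or $p^t$.
\end{lemma}
\begin{proof}
A lift is determined by its values on a minimal generating set of $Q$,
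each of which lies in a prescribed coset of $K$. If $|Q|=p^i$ and there
are $j$ generators, this allows $p^{j(k-i)}$ assignments. This number
is at most $P/2$ unless $j=i \in \{r,t\}$. We may therefore assume that
$Q$ is elementary abelian of order $p^r$ or $p^t$. There are then
exactly $P$ assignments on any basis of $Q$, and both $|Q|$ and
$\kappa$ are at least $n^{1/3}$. By Proposition \ref{frame}(ii), we may
also assume that $\theta$ is not identically zero. We distinguish two
cases.

\noindent (i) Suppose that $z=\theta_q(\pi(x)) \notin \langle q \rangle$
for some $q \in Q$ and $x \in G$. By (\ref{key}), each $\phi=\lambda_b$
with $b \notin X$ satisfies
\begin{equation} \label{test}
   \phi(z) = \lambda_{\phi(q)}(x).
\end{equation}
Let $D \subseteq G$ consist of $\lceil \kappa/2 \rceil$ elements from
each coset of $K$, with $0 \in D$. We first choose $\lambda$ on
$D \setminus X$. Take a basis of $Q$ containing $z$, and containing $q$
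if $q \neq 0$. For $b \notin D \cup X$, at least half of the $P$
assignments have $\phi(q) \in D$. Of these, a proportion at most
$1/\kappa$ satisfy (\ref{test}). So there are at most $3P/4$ choices
for $\lambda_b$. As there are at least $n/3-|X|$ such $b$, the bound
follows.

\noindent (ii) Suppose that $\theta_q(Q) \subseteq \langle q \rangle$
for all $q$. We first choose $\lambda$ on $K \setminus X$. Let $a$ be a
nonzero element of $Q$, and put $m=|a \cap X|$. It suffices to show
that the number of choices for $\lambda$ on $a \setminus X$ is at most
\begin{equation} \label{per-coset}
   16^m P^{\kappa-m} (3/4)^\kappa.
\end{equation}

If $\theta_a=0$, pick $q$ with $\theta_q \neq 0$. Then $q \neq 0$ and
$\theta_q(Q)=\langle q \rangle$. The set
$Z=\{ y \in K : \lambda_y=0\}$ is already known. For
$b \in a \setminus X$, the lift $\phi=\lambda_b$ maps $Q$ into $K$. By
(\ref{key}), we have $\phi(a) \in Z$. Also $\phi(q)$ lies in the image
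of $\lambda_{\phi(q)}$, so $\phi(q) \in (K \setminus Z) \cup \{0\}$.
One of these two sets has at most $(\kappa+1)/2 \leq 3\kappa/4$
elements. Hence there are at most $3P/4$ choices for $\lambda_b$,
giving (\ref{per-coset}).

If $\theta_a \neq 0$, pick $q$ with $\theta_a(q)=a$. Then $q \neq 0$,
and $\theta_q(\pi(x))=g(x)q$ for some homomorphism $g : G \to \F_p$.
Let
$$ Z = \{ y \in a : py=0 \mbox{ and } \lambda_y(x)=g(x)y
   \mbox{ for all } x \in G \}. $$
By (\ref{key}), we have $\lambda_b(q) \in Z$ for all
$b \in a \setminus X$. Once $Z$ is given, $\lambda$ is known on $Z$,
and there are at most $P|Z|/\kappa$ choices for $\lambda_b$ at each
other $b \in a \setminus X$. The set $Z \cap X$ is fixed, and we sum
over $Z \setminus X$. As $P \geq 16$, the sets with $|Z| \leq \kappa/2$
contribute at most
$$ (1+P/2)^{\kappa-m} \leq 16^m P^{\kappa-m} (9/16)^\kappa. $$
The others have $|Z \setminus X|>\kappa/2-m$, and contribute at most
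$$ 2^\kappa P^{\kappa-m} 16^{m-\kappa/2} = 16^m P^{\kappa-m} 2^{-\kappa}. $$
Adding these gives (\ref{per-coset}), since $\kappa$ is large.
\end{proof}

We call $(G,K)$ a {\em standard pair} if $K$ is normal in $G$ with
$K \cong \F_p^t$ and $G/K \cong \F_p^r$. For such a pair, any map
$\lambda : G \to \Hom(G/K,K)$ which vanishes on $K$ is a
multiplication, and it satisfies $xyz=0$. There are exactly $\NN$ of
these maps, and we call them {\em standard} as well.

\begin{lemma} \label{standard}
The multiplications on $G$ which are not standard form a negligible
set.
\end{lemma}
\begin{proof}
By Proposition \ref{frame}, the multiplications which are exceptional
or are bounded in Lemma \ref{theta} number at most
$$ M^n + \exp(O(n/\log n)) (P+16M)^n (3/4)^{n/3} = O(P^n e^{-cn}). $$
For each of the rest, there is a normal subgroup $K$ such that $Q=G/K$
is elementary abelian of order $p^r$ or $p^t$, and
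$\lambda_b \in \Hom(Q,K)$ for all $b$. There are $\exp(O(\log^2 n))$
subgroups, so we may fix $K$. Since $\lambda_a\lambda_b=0$ for all $a$,
$b$, the image of every $\lambda_b$ lies in
$$ Z = \{ y \in K : \lambda_y=0 \}. $$

If $K$ is abelian but not elementary, then $|\Hom(Q,K)| \leq P/2$. If
$K$ is nonabelian, then $k \geq 5$, so $Q$ has rank at least $2$. At
most three quarters of the pairs of elements of $K$ commute, so
$|\Hom(Q,K)| \leq 3P/4$. Both cases are negligible, and we may assume
that $K$ is elementary abelian.

Suppose that $r \neq t$ and $\kappa=p^r$, so that
$\sqrt{n} \leq \kappa \leq n^{2/3}$ and $p^t \leq \kappa/2$. The sets
$Z$ with $|Z| \leq 3\kappa/4$ account for at most $2^\kappa(3P/4)^n$
multiplications. The remaining sets account for at most
$$ 2^\kappa P^{n-3\kappa/4} \leq 2^\kappa P^{-\kappa/4} \NN. $$
Again both contributions are negligible.

Finally, let $(G,K)$ be a standard pair. The proportion of linear maps
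$Q \to K$ which are surjective exceeds
$\prod_{i \geq 1}(1-2^{-i})>1/4$. If $Z \neq K$ then no $\lambda_b$ is
surjective, and this allows at most $(3P/4)^n$ multiplications. If
$Z=K$ then $\lambda$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pp}]
As we have just seen, all but a negligible set of the standard
multiplications for $(G,K)$ have $\lambda_b(G)=K$ for some $b$. In that
case $K$ is the set of all products, so the near-ring determines the
pair $(G,K)$. An automorphism $\gamma \neq 1$ of $G$ fixes at most
$n/2$ elements, and so has at most $3n/4$ cycles. It preserves
$\lambda$ only if $\lambda_{\gamma(b)}=\gamma\lambda_b\gamma^{-1}$ for
all $b$. Hence at most $EP^{3n/4}$ standard multiplications for $(G,K)$
have a nontrivial automorphism, and these too are negligible.

Let $\Aut(G,K)$ be the stabiliser of $K$ in $\Aut(G)$. There are
$\exp(O(\log^3 n))$ pairs $(G,K)$ in all. Using Lemma \ref{standard},
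we conclude that
$$ f(n) = \NN \sum_{(G,K)} \frac{1}{|\Aut(G,K)|} + O(\NN e^{-c\sqrt{n}}), $$
where the sum is over the isomorphism classes of standard pairs, and
the error term includes every near-ring which is not standard. The sum
is at least $\exp(-O(\log^2 n))$, so it only remains to identify it
with $C(p,k)$.

The group $\Gamma=\GL_r(p) \times \GL_t(p)$ acts on the equivalence
classes of extensions
$$ 0 \to \F_p^t \to G \to \F_p^r \to 0, $$
and its orbits correspond to the classes of standard pairs. Consider an
extension with action $\rho$. Its stabiliser is the image of
$\Aut(G,K)$ in $\Gamma$, and the kernel of this map is isomorphic to
$Z^1_\rho(\F_p^r,\F_p^t)$. If we give the extension the weight
$1/|Z^1_\rho(\F_p^r,\F_p^t)|$, its orbit therefore has total weight
$|\Gamma|/|\Aut(G,K)|$. There are $|H^2_\rho(\F_p^r,\F_p^t)|$ classes
of extensions for each $\rho$, so the sum is given by (\ref{def-C}).
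\end{proof}

\section{Near-Rings on Cyclic Groups}

In this section we prove Theorem \ref{thm-cyc}. We identify
$\End(\Z_n)$ with the ring $\Z_n$, and put $m'=\max(2,m)$.

For the lower bound, every map $\lambda : \Z_n \to \{0,1\}$ with
$\lambda_0=0$ is a multiplication; these are the examples of \cite{Ma}.
The largest ideal of $\Z_n$ with square zero is $(n/m)\Z_n$, of order
$m$. Every map from $\Z_n$ to this ideal which vanishes on the ideal is
also a multiplication. Thus
$$ \nu(\Z_n) \geq \max(2^{n-1}, m^{n-m}). $$

For the upper bound, let $\lambda$ be a multiplication and let
$S^1=S \cup \{1\}$, so that (\ref{equiv}) holds for all $\tau \in S^1$.
For each idempotent $\epsilon \in S^1$, let $U_\epsilon$ be the group
of those elements of $\epsilon S^1$ which are units of the ring
$\epsilon\Z_n$. Let $I_\epsilon$ be the ideal generated by
$\epsilon S^1 \setminus U_\epsilon$, and let $K_\epsilon$ be its
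annihilator in $\epsilon\Z_n$. We record the idempotents of $S^1$, the
groups $U_\epsilon$, and for each $\epsilon$ a list of at most
$\log_2 n$ elements of $\epsilon S^1 \setminus U_\epsilon$ generating
$I_\epsilon$. The ring $\Z_n$ has $n^{o(1)}$ idempotents, so there are
$\exp(O(\sqrt{n}))$ possible records. It is enough to show that at most
$(m')^n$ multiplications share a given record.

Given $b \in \Z_n$, let $\epsilon$ be the product of the idempotents in
$S^1$ which fix $b$, and let $\mathcal{O}=U_\epsilon b$. The elements
of $\mathcal{O}$ all generate the same subgroup, so they give the same
$\epsilon$. The sets $\mathcal{O}$ therefore partition $\Z_n$, and
$\lambda_b$ determines $\lambda$ on $\mathcal{O}$. We choose $\lambda$
on these sets in increasing order of $|\langle b \rangle|$.

We have $\lambda_b=\epsilon\lambda_b \in \epsilon S^1$. If
$\tau \in \epsilon S^1 \setminus U_\epsilon$ then $\tau b$ has smaller
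order than $b$. Indeed, otherwise the idempotent power of $\tau$ would
fix $b$, and so would equal $\epsilon$, making $\tau$ a unit of
$\epsilon\Z_n$. Hence $\tau\lambda_b=\lambda_{\tau b}$ is already known
for each recorded generator $\tau$ of $I_\epsilon$. It follows that
$\lambda_b$ lies in a known coset of $K_\epsilon$, as well as in
$U_\epsilon \cup I_\epsilon$.

The ideal $I_\epsilon \cap K_\epsilon$ has square zero, so the coset
contains at most $m$ elements of $I_\epsilon$. A value
$\lambda_b \in U_\epsilon$ is possible only if $U_\epsilon$ acts freely
on $\mathcal{O}$, so there are at most $|\mathcal{O}|$ such values. If
the coset meets both $U_\epsilon$ and $I_\epsilon$, then
$I_\epsilon+K_\epsilon=\epsilon\Z_n$, and hence
$I_\epsilon \cap K_\epsilon=I_\epsilon K_\epsilon=0$. In all cases, the
number of choices for $\lambda_b$ is at most
$$ \max(m, |\mathcal{O}|+1) \leq (m')^{|\mathcal{O}|}. $$
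Taking the product over the sets $\mathcal{O}$, we get
$\nu(\Z_n) \leq (m')^n \exp(O(\sqrt{n}))$. Since $m \leq \sqrt{n}$ and
$|\Aut(\Z_n)|<n$, Theorem \ref{thm-cyc} follows.

\section{Special Cases}

We end by making our results explicit for some orders of simple shape.

\subsection{When $n$ is the square or cube of a prime}

For $k=2$ or $3$ we have $t=1$, so only the trivial action occurs in
(\ref{def-C}). Then $|Z^1(\F_p^r,\F_p)|=p^r$ and
$|H^2(\F_p^r,\F_p)|=p^{r(r+1)/2}$. Theorem \ref{thm-pp} therefore takes
the following form.

\begin{corollary}
As $p \to \infty$, we have
$$ f(p^2) \sim \frac{p^{p^2-p}}{(p-1)^2}, \qquad
   f(p^3) \sim \frac{p^{2(p^3-p)}}{(p-1)^3(p+1)}. $$
\end{corollary}

\subsection{When $n$ is squarefree}

Here $s=\mu=1$, so Theorem \ref{thm-all} simplifies considerably.

\begin{corollary}
For squarefree $n \geq 16$, we have
$$ \frac{\log f(n)}{n} = \max_{d \mid n} \sum_{p \mid n/d}
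  \left( 1-\frac{1}{\gcd(p-1,d)} \right) \log p + O(\log\log n). $$
\end{corollary}

For example, let $n=pq$ with $p>q$. If $p \equiv 1 \pmod{q}$, the
maximum is attained at $d=q$, and
$$ \log f(pq) = p(q-1)\log p + O(n \log\log n). $$
If $p \not\equiv 1 \pmod{q}$, the only group of order $n$ is $\Z_n$,
and Theorem \ref{thm-cyc} gives
$\log f(pq)=n\log 2+O(\sqrt{n}\log n)$.

\subsection{When $n$ is divisible by $4$}

In this case $B(n)=\log u$, and no congruences between the prime
factors of $n$ enter the main term.

\begin{corollary}
If $4 \mid n$ and $n \geq 16$, then
$$ \log f(n) = n\big(A(n)+\log n+O(\Delta(n))\big). $$
In particular, $f(n)=n^{(1+o(1))n}$ as $n \to \infty$ through the
integers $4u$ with $u$ odd and squarefree.
\end{corollary}

\begin{thebibliography}{KRS76}

\bibitem[AB19]{AB}
A.~A. Alabdali and N.~P. Byott, \emph{Skew braces of squarefree order},
arXiv preprint, 2019.

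\bibitem[AG82]{AG}
M.~Aschbacher and R.~Guralnick, \emph{Solvable generation of groups and
Sylow subgroups of the lower central series}, J. Algebra \textbf{77}
(1982), 189--201.

\bibitem[BM21]{BM}
S.~R. Blackburn and K.~R. McLean, \emph{The enumeration of finite
rings}, arXiv:2107.13215.

\bibitem[Cla64]{C64}
J.~R. Clay, \emph{The near-rings on a finite cyclic group}, Amer. Math.
Monthly \textbf{71} (1964), 47--50.

\bibitem[Cla68]{C68}
J.~R. Clay, \emph{The near-rings on groups of low order}, Math. Z.
\textbf{104} (1968), 364--371.

\bibitem[Dic01]{Di}
L.~E. Dickson, \emph{Linear groups, with an exposition of the Galois
field theory}, Teubner, Leipzig, 1901.

\bibitem[FT63]{FT}
W.~Feit and J.~G. Thompson, \emph{Solvability of groups of odd order},
Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem[Hig60]{Hi}
G.~Higman, \emph{Enumerating $p$-groups. I. Inequalities}, Proc. London
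Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem[H\"ol95]{Ho}
O.~H\"older, \emph{Die Gruppen mit quadratfreier Ordnungszahl}, Nachr.
Ges. Wiss. G\"ottingen Math.-Phys. Kl. (1895), 211--229.

\bibitem[Jac66]{Ja}
R.~A. Jacobson, \emph{The structure of near-rings on a group of prime
order}, Amer. Math. Monthly \textbf{73} (1966), 59--61.

\bibitem[KP70]{KP}
R.~L. Kruse and D.~T. Price, \emph{Enumerating finite rings}, J. London
Math. Soc. (2) \textbf{2} (1970), 149--159.

\bibitem[KRS76]{KRS}
D.~J. Kleitman, B.~L. Rothschild and J.~H. Spencer, \emph{The number of
semigroups of order $n$}, Proc. Amer. Math. Soc. \textbf{55} (1976),
227--232.

\bibitem[LQ26]{LQ}
Y.~Li and Y.~Qiao, \emph{From almost tight $p$-group enumeration to
$2$-group domination among finite groups}, arXiv:2610.14509.

\bibitem[Mal67]{Ma}
J.~J. Malone, \emph{Near-rings with trivial multiplications}, Amer.
Math. Monthly \textbf{74} (1967), 1111--1112.

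\bibitem[Pil83]{Pi}
G.~Pilz, \emph{Near-rings}, revised ed., North-Holland, Amsterdam, 1983.

\bibitem[Pyb93]{Py}
L.~Pyber, \emph{Enumerating finite groups of given order}, Ann. of
Math. (2) \textbf{137} (1993), 203--220.

\bibitem[RG10]{RG}
A.~Rahnev and A.~Golev, \emph{Some new lower bounds for the number of
near-rings on finite cyclic groups}, Int. J. Pure Appl. Math.
\textbf{59} (2010), 59--75.

\bibitem[Sim65]{Si}
C.~C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. (3)
\textbf{15} (1965), 151--166.

\bibitem[SON]{Son}
E.~Aichinger, F.~Binder, J.~Ecker, P.~Mayr and C.~N\"obauer,
\emph{SONATA: system of near-rings and their applications}, GAP
package, Version 2, 2003.

\bibitem[SX26]{SX}
N.~Su and B.~Xia, \emph{Almost all finite groups are $2$-groups of
class two}, arXiv:2610.11092.

\end{thebibliography}
\end{document}
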